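\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TS}{\mathcal{T}(S)}
\newcommand{\GMT}{\partial_{\mathrm{GM}}\mathcal{T}(S)}
\newcommand{\MF}{\mathcal{MF}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\G}{\mathbf{G}}

\begin{document}

\title[Optimal geodesics: a short proof]{Optimal geodesics for filling pairs in the Gardiner-Masur boundary: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lou, Su and Tan proved that two points of the Gardiner-Masur boundary which fill up the surface determine exactly one Teichm\"uller geodesic along which one horofunction decreases, and the other increases, at unit speed. We give a short proof, based on Kerckhoff's distance formula and Minsky's inequality. It uses no differentiability, no ergodic decomposition of foliations and no geometry of horospheres. The same argument yields their theorem on the convergence of geodesics.
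\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $S$ be an oriented surface of genus $g$ with $m$ punctures, $3g-3+m\geq 2$, and let $\TS$ be its Teichm\"uller space with the Teichm\"uller metric $d$. In a proper geodesic Gromov hyperbolic space, distinct points at infinity are always joined by a geodesic. The Teichm\"uller metric is not Gromov hyperbolic \cite{MW}, and one has to ask which pairs of points at infinity can be joined, and in what sense.

\subsection{Gardiner-Masur boundary}
Gardiner and Masur \cite{GM} used extremal length to attach a boundary $\GMT$ to Teichm\"uller space. A point $\xi$ of this boundary can be described in two ways. By Miyachi \cite{Miyachi08}, it is given by a continuous function $i(\xi,\cdot)\geq 0$ on the space $\MF$ of measured foliations. By Liu and Su \cite{LiuSu}, it is given by a horofunction $\Psi_\xi$ on $\TS$.

The boundary points reached by geodesic rays are the \emph{Busemann points}, and they are not even dense in the boundary \cite{Azemar}. For a general $\xi$, Azemar \cite{Azemar} studied the following substitute for a ray ending at $\xi$. A geodesic $\G\colon\mathbb{R}\to\TS$ is \emph{optimal for $\xi$} if
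$$\Psi_\xi(\G(t))=\Psi_\xi(\G(0))-t\qquad\text{for all } t\in\mathbb{R}.$$
Geodesics always have unit speed, and uniqueness of a geodesic is meant up to translation of the parameter.

\subsection{Main results}

\begin{definition}[\cite{LST}]
Two points $\xi,\eta\in\GMT$ \emph{fill up the surface} if $i(\xi,\mu)+i(\eta,\mu)>0$ for every nonzero $\mu\in\MF$. A geodesic $\G$ is \emph{optimal for $\xi$ and $\eta$} if $t\mapsto\G(t)$ is optimal for $\xi$ and $t\mapsto\G(-t)$ is optimal for $\eta$.
\end{definition}

Our purpose is to give a short proof of the main theorem of Lou, Su and Tan \cite[Theorem 1.2]{LST}.

\begin{theorem}\label{thm:main}
If $\xi,\eta\in\GMT$ fill up the surface, then exactly one Teichm\"uller geodesic is optimal for $\xi$ and $\eta$.
\end{theorem}

Gekhtman and Ma \cite{GekhtmanMa} have used this theorem in their study of subgroups of mapping class groups. Together with a theorem of Walsh on rays, it gives \cite[Theorem 1.3]{LST}:

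\begin{theorem}\label{thm:Busemann}
If two Busemann points $\xi,\eta$ fill up the surface, then exactly one Teichm\"uller geodesic tends to $\xi$ as $t\to+\infty$ and to $\eta$ as $t\to-\infty$.
\end{theorem}

\subsection{Idea of the proofs}
The only earlier proof of Theorem \ref{thm:main} that we know is the original one. It places each horofunction between the logarithm of an extremal length function and a Busemann function. It shows that Busemann functions are $C^1$, using Earle's formula \cite{Earle} and Walsh's theory of modular equivalence \cite{Walsh}. It then produces a pair of tangent horospheres and compares tangent spaces, using results of Su and Tan \cite{SuTan}.

We argue directly with sequences $X_n\to\xi$ and $Y_n\to\eta$. Fix a base point $X_0$. The segment from $X_n$ to $Y_n$ contains a point $Z_n$ that is no farther than $X_0$ from either endpoint. If $Z_n$ left every compact set, the foliations most contracted from $X_0$ to $Z_n$ would accumulate at a common zero of $i(\xi,\cdot)$ and $i(\eta,\cdot)$. So the segments subconverge, and any limit is optimal.

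For uniqueness, we bound the extremal lengths of the two foliations of one optimal geodesic along any other optimal geodesic. Minsky's inequality turns these bounds into equalities, and then the two geodesics have the same foliations.

Two ingredients come from \cite{LST}. Limits of segments through such points $Z_n$ appear in \cite[\S 6]{LST}, after the main theorem has been proved. There the $Z_n$ are controlled through Miyachi's extension of the Gromov product to the boundary \cite{Miyachi14}; here the single estimate \eqref{eq:key} suffices. Bounding horofunctions from below by extremal length in order to get uniqueness is also their idea. We prove that bound from scratch in Lemma \ref{lem:lower}.

Our proof of Theorem \ref{thm:main} assumes nothing from \cite{LST,Azemar,Earle,Miyachi14,SuTan,Walsh}. It needs only the classical facts in \S\ref{sec:pre} and the descriptions of $i(\xi,\cdot)$ and $\Psi_\xi$ in \S\ref{sec:GM}.

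\subsection{An application}
Because the sequences $X_n$ and $Y_n$ are arbitrary, we also recover \cite[Theorem 1.5]{LST}.

\begin{theorem}\label{thm:convergence}
Suppose that $\xi,\eta\in\GMT$ fill up the surface, and that $X_n,Y_n\in\TS$ tend to $\xi,\eta$ respectively. Then the geodesics through $X_n$ and $Y_n$, suitably parametrized, converge locally uniformly to the optimal geodesic for $\xi$ and $\eta$.
\end{theorem}

\subsection{Organization of the paper}
Sections \ref{sec:pre} and \ref{sec:GM} contain background. Theorem \ref{thm:main} is proved in \S\ref{sec:optimal}. Theorems \ref{thm:Busemann} and \ref{thm:convergence} are deduced in \S\ref{sec:Busemann} and \S\ref{sec:convergence}.

\section{Preliminaries}\label{sec:pre}

Everything in this section is classical; general references are \cite{FM,FLP,Gardiner}.

\subsection{Measured foliations and extremal length}
For $X\in\TS$ and $\mu\in\MF$, let $\Ext_X(\mu)$ be the extremal length of $\mu$ on $X$, and put
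$$E_X(\mu)=\sqrt{\Ext_X(\mu)},\qquad \Sigma_X=\{\mu\in\MF : E_X(\mu)=1\}.$$
The function $E_X$ is continuous, homogeneous of degree one and positive on $\MF\setminus\{0\}$, and the set $\Sigma_X$ is compact. \emph{Kerckhoff's formula} \cite{Kerckhoff} reads
\begin{equation}\label{eq:Kerckhoff}
e^{d(X,Y)}=\max_{\mu\neq 0}\frac{E_X(\mu)}{E_Y(\mu)}.
\end{equation}
Since $d$ is symmetric, it gives $E_Y\leq e^{d(X,Y)}E_X$. It also provides some $\mu\in\Sigma_X$ with $E_Y(\mu)=e^{-d(X,Y)}$.

The geometric intersection number is continuous on $\MF\times\MF$ and satisfies \emph{Minsky's inequality} \cite[Lemma 5.1]{Minsky}:
\begin{equation}\label{eq:Minsky}
i(\mu,\nu)\leq E_X(\mu)\,E_X(\nu).
\end{equation}

\subsection{Quadratic differentials and Teichm\"uller geodesics}
Let $Q^1(X)$ be the set of holomorphic quadratic differentials of area one on $X$. In a natural coordinate $x+iy$ for $q\in Q^1(X)$, the measures $|dx|$ and $|dy|$ define the vertical and horizontal foliations $F_v(q)$ and $F_h(q)$. They satisfy
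$$F_h(q)=F_v(-q),\qquad i(F_v(q),F_h(q))=1.$$
The coordinates $e^tx+ie^{-t}y$ define a point $\G_q(t)\in\TS$, and $\G_{-q}(t)=\G_q(-t)$.

\begin{theorem}[Teichm\"uller]\label{thm:Teich}
Closed balls in $\TS$ are compact, and any two points are joined by a unique geodesic segment. The geodesics $\G\colon\mathbb{R}\to\TS$ with $\G(0)=X$ are the maps $\G_q$ with $q\in Q^1(X)$. Each $Y\neq X$ equals $\G_q(t)$ for exactly one pair $(q,t)\in Q^1(X)\times(0,\infty)$.
\end{theorem}

\begin{theorem}[Hubbard-Masur \cite{HM}; see also \cite{Kerckhoff,Gardiner}]\label{thm:HM}
The map $q\mapsto F_v(q)$ is a bijection from $Q^1(X)$ onto $\Sigma_X$.
\end{theorem}

The stretched differential on $\G_q(t)$ has area one and vertical foliation $e^tF_v(q)$. Hence
\begin{equation}\label{eq:flow}
E_{\G_q(t)}(F_v(q))=e^{-t}\qquad\text{for all } t\in\mathbb{R}.
\end{equation}

We also use the fact that a quadratic differential is determined by its two foliations. This is the uniqueness part of a theorem of Gardiner and Masur; we do not need the existence part.

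\begin{theorem}[\cite{GM}]\label{thm:pair}
Let $q\in Q^1(X)$ and $q'\in Q^1(X')$. If $F_v(q)=F_v(q')$ and $F_h(q)=F_h(q')$ in $\MF$, then $X=X'$ and $q=q'$.
\end{theorem}

The equality case of Kerckhoff's formula is well known. We include a proof, by the argument that Azemar \cite[\S 3]{Azemar} applies to horofunctions.

\begin{lemma}\label{lem:equality}
If $q\in Q^1(X)$, $\mu\in\Sigma_X$ and $E_{\G_q(1)}(\mu)\leq e^{-1}$, then $\mu=F_v(q)$.
\end{lemma}

\begin{proof}
Write $\mu=F_v(p)$ with $p\in Q^1(X)$, and let $A=\G_p(-1)$ and $B=\G_q(1)$. By \eqref{eq:Kerckhoff} and \eqref{eq:flow}, $e^{d(A,B)}\geq E_A(\mu)/E_B(\mu)\geq e^2$. Since $A$ and $B$ are at distance $1$ from $X$, the point $X$ is the midpoint of the segment joining them. Thus $A=\G_r(-1)$ and $B=\G_r(1)$ for some $r\in Q^1(X)$, and Theorem \ref{thm:Teich} gives $p=r=q$.
\end{proof}

\section{Gardiner-Masur compactification}\label{sec:GM}

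A base point $X_0\in\TS$ is fixed from now on.

\subsection{Gardiner-Masur boundary}
Send $X\in\TS$ to the projective class of the function $E_X$ on the set of essential simple closed curves. This map is an embedding, and the closure of its image is a compact metrizable space $\TS\cup\GMT$ \cite{GM,LiuSu}. So each boundary point is the limit of a sequence $X_n\in\TS$. For any such sequence $d(X_0,X_n)\to\infty$, because closed balls are compact.

For $Z\in\TS$ and $\mu\in\MF$, put
$$i(Z,\mu)=e^{-d(X_0,Z)}E_Z(\mu).$$

\begin{theorem}[Miyachi {\cite[Theorem 1.1]{Miyachi08}}; normalized as in {\cite[\S 4]{LiuSu}}]\label{thm:Miyachi}
Each $\xi\in\GMT$ is represented by a continuous function $i(\xi,\cdot)\colon\MF\to[0,\infty)$, homogeneous of degree one, whose maximum on $\Sigma_{X_0}$ is $1$. If $X_n\in\TS$ tends to $\xi$, then $i(X_n,\cdot)\to i(\xi,\cdot)$ uniformly on compact subsets of $\MF$.
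\end{theorem}

\subsection{Horofunctions}
For $P\in\TS\cup\GMT$, define
$$\Psi_P(X)=\log\max_{\mu\in\Sigma_{X_0}}\frac{i(P,\mu)}{E_X(\mu)}.$$
When $Z\in\TS$, Kerckhoff's formula says that $\Psi_Z(X)=d(X,Z)-d(X_0,Z)$, which is $1$-Lipschitz in $X$. With Theorem \ref{thm:Miyachi}, this shows that
\begin{equation}\label{eq:horo}
X_n\to\xi\quad\Longrightarrow\quad \Psi_{X_n}\to\Psi_\xi\ \text{ locally uniformly on }\TS.
\end{equation}
The function $\Psi_\xi$ is the \emph{horofunction} of $\xi$. Liu and Su \cite{LiuSu} proved that $P\mapsto\Psi_P$ is a homeomorphism onto the horofunction compactification, but \eqref{eq:horo} is all that we use.

\section{Optimal geodesics for horofunctions}\label{sec:optimal}

\subsection{Two consequences of Kerckhoff's formula}
The first lemma will give existence. It is the only place where the filling hypothesis is needed.

\begin{lemma}\label{lem:bounded}
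Suppose that $\xi,\eta\in\GMT$ fill up the surface, and put
$$\delta=\min_{\mu\in\Sigma_{X_0}}\max\{i(\xi,\mu),\,i(\eta,\mu)\}>0.$$
Let $X_n,Y_n,Z_n\in\TS$ satisfy $X_n\to\xi$, $Y_n\to\eta$ and
\begin{equation}\label{eq:closer}
d(Z_n,X_n)\leq d(X_0,X_n),\qquad d(Z_n,Y_n)\leq d(X_0,Y_n).
\end{equation}
Then $\limsup_{n\to\infty} d(X_0,Z_n)\leq\log(1/\delta)$.
\end{lemma}

\begin{proof}
Choose $\mu_n\in\Sigma_{X_0}$ with $E_{Z_n}(\mu_n)=e^{-d(X_0,Z_n)}$. By \eqref{eq:Kerckhoff} and \eqref{eq:closer},
\begin{equation}\label{eq:key}
i(X_n,\mu_n)\leq e^{d(Z_n,X_n)-d(X_0,X_n)}E_{Z_n}(\mu_n)\leq e^{-d(X_0,Z_n)},
\end{equation}
and the same holds with $Y_n$ in place of $X_n$. The convergence in Theorem \ref{thm:Miyachi} is uniform on $\Sigma_{X_0}$, so
\[
e^{-d(X_0,Z_n)}\geq\max\{i(X_n,\mu_n),\,i(Y_n,\mu_n)\}\geq\delta-o(1).\qedhere
\]
\end{proof}

The conditions \eqref{eq:closer} are reminiscent of Karlsson's half-spaces \cite{Karlsson}. In the Thurston compactification, Jyothis and Tao \cite{JT} use Kerckhoff's formula to separate jointly filling laminations by half-spaces.

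The second lemma will give uniqueness. It is the lower bound of \cite[Lemma 5.3]{LST}, and the limit taken in its proof is essentially that of \cite[Lemma A.2]{LST}.

\begin{lemma}\label{lem:lower}
Let $q\in Q^1(X)$, and suppose that $\G_q$ is optimal for $\xi\in\GMT$. Then
$$E_Y(F_v(q))\leq e^{\Psi_\xi(Y)-\Psi_\xi(X)}\qquad\text{for all } Y\in\TS.$$
\end{lemma}

\begin{proof}
Take $X_n\to\xi$, and choose $\mu_n\in\Sigma_X$ with $E_{X_n}(\mu_n)=e^{-d(X,X_n)}$. After passing to a subsequence, $\mu_n\to\mu\in\Sigma_X$. For every $Y$, \eqref{eq:Kerckhoff} gives $E_Y(\mu_n)\leq e^{d(Y,X_n)-d(X,X_n)}$, and so by \eqref{eq:horo}
$$E_Y(\mu)\leq e^{\Psi_\xi(Y)-\Psi_\xi(X)}.$$
At $Y=\G_q(1)$ the right side equals $e^{-1}$. Hence $\mu=F_v(q)$ by Lemma \ref{lem:equality}.
\end{proof}

\subsection{Existence of an optimal geodesic}

\begin{theorem}\label{thm:exist}
If $\xi,\eta\in\GMT$ fill up the surface, then some geodesic is optimal for $\xi$ and $\eta$.
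\end{theorem}

\begin{proof}
Take any sequences $X_n\to\xi$ and $Y_n\to\eta$ in $\TS$. Let $Z_n$ be the point of the segment from $X_n$ to $Y_n$ with
$$d(Z_n,X_n)=\min\{d(X_0,X_n),\,d(Y_n,X_n)\}.$$
Either $Z_n=Y_n$, or $d(Z_n,Y_n)=d(X_n,Y_n)-d(X_0,X_n)\leq d(X_0,Y_n)$. So \eqref{eq:closer} holds, and the sequence $Z_n$ is bounded by Lemma \ref{lem:bounded}. In particular, $d(Z_n,X_n)$ and $d(Z_n,Y_n)$ tend to infinity.

For large $n$, extend the segment to a geodesic $\G_n$, oriented from $Y_n$ to $X_n$, with $\G_n(0)=Z_n$. For each fixed $t$ and all large $n$, the point $\G_n(t)$ lies between $Y_n$ and $X_n$, so
$$\Psi_{X_n}(\G_n(t))=\Psi_{X_n}(\G_n(0))-t,\qquad \Psi_{Y_n}(\G_n(t))=\Psi_{Y_n}(\G_n(0))+t.$$
By the Arzel\`a-Ascoli theorem, a subsequence of $\G_n$ converges locally uniformly to a geodesic $\G$. By \eqref{eq:horo}, both identities pass to the limit. Thus $\G$ is optimal for $\xi$ and $\eta$.
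\end{proof}

\subsection{Uniqueness of the optimal geodesic}

\begin{theorem}\label{thm:unique}
For any $\xi,\eta\in\GMT$, at most one geodesic is optimal for $\xi$ and $\eta$.
\end{theorem}

\begin{proof}
Take two such geodesics, and translate their parameters so that $\Psi_\xi$ vanishes at time $0$ on both. Write them as $\G_q$ and $\G_{q'}$, with $q\in Q^1(X)$ and $q'\in Q^1(X')$. By symmetry we may assume $\Psi_\eta(X')\leq\Psi_\eta(X)$. Put $V=F_v(q)$ and $H=F_h(q)$. Lemma \ref{lem:lower}, applied to $(q,\xi)$ and to $(-q,\eta)$, gives
\begin{equation}\label{eq:two}
E_{\G_{q'}(t)}(V)\leq e^{-t},\qquad E_{\G_{q'}(t)}(H)\leq e^{t}\qquad\text{for all } t\in\mathbb{R}.
\end{equation}
In particular $E_{X'}(V)\leq 1$ and $E_{X'}(H)\leq 1$. By \eqref{eq:Minsky}, the product of these two numbers is at least $i(V,H)=1$. Hence $V,H\in\Sigma_{X'}$.

Now use \eqref{eq:two} at $t=1$ and at $t=-1$. Lemma \ref{lem:equality} gives $V=F_v(q')$ and $H=F_v(-q')=F_h(q')$. By Theorem \ref{thm:pair}, $X=X'$ and $q=q'$.
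\end{proof}

Theorems \ref{thm:exist} and \ref{thm:unique} together are Theorem \ref{thm:main}.

\begin{remark}\label{rem:necessary}
Conversely, if some $\G_q$ with $q\in Q^1(X)$ is optimal for $\xi$ and $\eta$, then $\xi$ and $\eta$ fill up the surface. Indeed, with the notation of the proof of Lemma \ref{lem:lower}, Minsky's inequality on $X_n$ gives $i(\mu_n,\nu)\leq e^{-\Psi_{X_n}(X)}\,i(X_n,\nu)$ for all $\nu\in\MF$. Letting $n\to\infty$, and arguing in the same way for $\eta$, we get
$$i(\xi,\nu)\geq e^{\Psi_\xi(X)}\,i(F_v(q),\nu),\qquad i(\eta,\nu)\geq e^{\Psi_\eta(X)}\,i(F_h(q),\nu).$$
No nonzero $\nu$ has zero intersection with both foliations of $q$ \cite{GM}.
\end{remark}

\section{Filling pairs of Busemann points}\label{sec:Busemann}

This section uses one further result, which concerns a single boundary point.

\begin{theorem}[Walsh {\cite[Theorem 6]{Walsh}}]\label{thm:Walsh}
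For every Busemann point $\xi$ and every $X\in\TS$, some geodesic ray from $X$ converges to $\xi$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:Busemann}]
By Theorem \ref{thm:main}, it is enough to show that a geodesic $\G_q$, $q\in Q^1(X)$, is optimal for a Busemann point $\xi$ exactly when $\G_q(s)\to\xi$ as $s\to+\infty$.

If $\G_q(s)\to\xi$, then \eqref{eq:horo} gives
$$\Psi_\xi(\G_q(t))-\Psi_\xi(X)=\lim_{s\to+\infty}\bigl(|s-t|-s\bigr)=-t.$$
Conversely, let $\G_q$ be optimal for $\xi$. By Theorem \ref{thm:Walsh}, there is $p\in Q^1(X)$ with $\G_p(s)\to\xi$, and we have just seen that $\G_p$ is optimal for $\xi$. Lemma \ref{lem:lower} gives $E_{\G_q(1)}(F_v(p))\leq e^{-1}$. So $F_v(p)=F_v(q)$ by Lemma \ref{lem:equality}, and $p=q$ by Theorem \ref{thm:HM}.
\end{proof}

\section{Convergence of geodesics}\label{sec:convergence}

\begin{proof}[Proof of Theorem \ref{thm:convergence}]
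Define $Z_n$ and $\G_n$ from the given sequences as in the proof of Theorem \ref{thm:exist}. For large $n$ we have $Z_n\neq Y_n$, so $d(Z_n,X_n)=d(X_0,X_n)$, that is, $\Psi_{X_n}(\G_n(0))=0$. By that proof, every subsequence of $\G_n$ has a further subsequence converging to a geodesic $\G$ that is optimal for $\xi$ and $\eta$, and by \eqref{eq:horo} it satisfies $\Psi_\xi(\G(0))=0$. By Theorem \ref{thm:unique}, only one parametrized geodesic has these properties. Hence the whole sequence converges to it.
\end{proof}

\begin{remark}
The two endpoints $\xi,\eta\in\GMT$ of any Teichm\"uller geodesic fill up the surface, by \S\ref{sec:Busemann} and Remark \ref{rem:necessary}. By Lemma \ref{lem:bounded}, whenever $X_n\to\xi$ and $Y_n\to\eta$, the segments from $X_n$ to $Y_n$ eventually meet the closed ball of radius $1+\log(1/\delta)$ about $X_0$. This recovers the result of \cite[\S 6]{LST} that Teichm\"uller geodesics are sticky, in the sense of Duchin and Fisher \cite{DF}, for the Gardiner-Masur compactification.
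\end{remark}

\end{document}
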